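\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[capitalize]{cleveref}
\numberwithin{equation}{section}

\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}

\def\C{\mathbb C}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\cK{\mathcal K}
\def\ve{\varepsilon}
\def\vf{\varphi}
\def\la{\langle}
\def\ra{\rangle}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Point spectrum of coverings]
{On the point spectrum of coverings of manifolds with cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Change the metric of a cusped hyperbolic $3$-manifold, or of a cusped arithmetic
hyperbolic manifold of higher dimension, arbitrarily on a compact set.
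We show that the Laplacian of the universal covering has no eigenvalues.
This follows from a theorem on normal coverings of manifolds with cusps
which puts no restriction on the metric of the compact part.
\end{abstract}

\maketitle

\section{Introduction}
\label{intro}

Our subject is the existence of square integrable eigenfunctions
on infinite Riemannian coverings.

Let $\pi\colon M_1\to M_0$ be a normal Riemannian covering of complete and connected
manifolds with group $\Gamma$ of covering transformations.
Let $V\colon M_0\to\R$ be smooth and bounded, and denote its lift to $M_1$ by $V$ as well.
The operator $\Delta+V$, where $\Delta\ge0$, has a unique self-adjoint extension
from $C^\infty_c(M_1)$ to $L^2(M_1)$.
By an \emph{eigenvalue} we always mean one with an eigenfunction in $L^2(M_1)$.
It may be embedded in the continuous spectrum.

The position of the spectrum of $M_1$ is tied to that of $M_0$ through amenability.
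Extending work of Brooks \cite{Br}, Ballmann, Matthiesen, and Polymerakis \cite{BMP}
proved that an amenable covering does not move the bottom of the spectrum,
whatever the metric and the topology of $M_0$ may be.
Polymerakis \cite{Po} then showed that the spectrum of an amenable covering
contains that of the base.
Much less is known about the type of the spectrum,
and the first question is whether it contains eigenvalues.

For periodic potentials on Euclidean space, Thomas \cite{Th} showed that it does not.
His proof rests on an estimate for large complex quasi-momenta
which is tied to the flat metric; see \cite{Ku} for a survey,
and \cite{Fi} for periodic operators with H\"older continuous coefficients
which do have eigenvalues.
Kobayashi, Ono, and Sunada \cite{KOS} found eigenvalues on infinite coverings
of closed manifolds.
It is an old question whether they can occur on the universal covering
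of a negatively curved manifold which is closed or of finite volume.
They have been excluded on Hadamard manifolds under conditions at infinity \cite{DG},
and on homogeneous and asymptotically harmonic Hadamard manifolds \cite{BMuP}.
These results do not apply to general periodic perturbations of hyperbolic space,
which have no decay at infinity.
For graphs the picture is more complete.
The point spectrum of periodic trees is described in \cite{BGM},
and Nachmias \cite{Na} recently showed that the regular tilings of the hyperbolic plane
have no eigenvalues.

We answer the question for manifolds with hyperbolic cusps in the following cases,
with no assumption on the curvature away from the cusps.

\begin{thm}\label{hyp}
Let $M_0$ be a complete and non-compact hyperbolic manifold of finite volume
which is of dimension three, or arithmetic of dimension at least three.
Let $g$ be any Riemannian metric on $M_0$ which agrees with the hyperbolic metric
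outside a compact set, and let $V\in C^\infty_c(M_0)$ be real.
Then $\Delta_g+V$ has no eigenvalues on the universal covering of $M_0$.
\end{thm}

The hyperbolic structure of the compact part plays no role in the proof.
Say that a Riemannian manifold $M_0$ of dimension $d+1$ \emph{has cusps}
if it is the union of a compact manifold $C_0$ and finitely many ends
\begin{equation}\label{cusp}
  T_j\times[1,\infty) \quad\text{with metric}\quad y^{-2}(dx^2+dy^2),
\end{equation}
attached along $\partial C_0=\bigcup T_j\times\{1\}$,
where the $T_j=\R^d/L_j$ are flat tori.
If $L_j=\pi_1(T_j)$ injects into $\Gamma$, then each component of the preimage
of the $j$-th end is a \emph{horoball} $\R^d\times[1,\infty)$,
and its stabilizer in $\Gamma$ acts on it as the lattice $L_j$.

\begin{thm}\label{main}
Let $M_0$ be a manifold of dimension at least three which has cusps,
and let $M_1\to M_0$ be a normal covering with group $\Gamma$.
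Suppose that
\begin{enumerate}
\item\label{mal} the groups $\pi_1(T_j)$ inject into $\Gamma$,
and the stabilizers of any two different horoballs have trivial intersection;
\item\label{chi} there is a homomorphism $\chi\colon\Gamma\to\R$
which does not vanish on the stabilizer of some horoball.
\end{enumerate}
Then, for any real $V\in C^\infty_c(M_0)$,
the operator $\Delta+V$ has no eigenvalues on $M_1$.
\end{thm}

The point of these theorems is that the principal part of the operator is arbitrary
on a compact set.
We assume no smallness, pinching, or symmetry, and all energies are covered.
Moreover, $\Gamma$ may contain any finitely presented group, see \cref{secfin}.
On the other hand, a cusp is essential for our method,
and we do not settle the question for closed manifolds.

As in \cite{Th}, we twist the operator by characters $e^{i\zeta\chi}$
and let $\zeta$ become complex.
However, we do not send $\zeta$ to infinity, and we need no estimate for large $\zeta$.
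Instead we let $\zeta$ run through a closed loop.
For some frequencies along the horospheres,
this turns the decaying solution in the cusp into a growing one.
The von Neumann dimension of the space of solutions does not drop on the way.
By Green's formula, the old and the new solutions are orthogonal on those frequencies,
so that the eigenfunctions can occupy at most half of them.
But on sufficiently small sets of frequencies,
a non-zero eigenspace occupies nearly all of those which it meets.

Dimensions of eigenspaces on coverings go back to Atiyah \cite{At}.
Our use of plurisubharmonic determinants is in the spirit of Craig and Simon \cite{CS},
and the tool which keeps the dimension from dropping
is Kiselman's minimum principle \cite{Ki}.
On graphs, height functions such as those defined by $\chi$ are used
in a different way to exclude eigenvalues in \cite{BSV,Na}.

\section{Dimensions and holomorphic families}
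\label{secdim}

We refer to \cite[Chapter 1]{Lu} for the following facts.
A \emph{module} is a Hilbert space with a unitary action of $\Gamma$
which embeds equivariantly and isometrically into a multiple of $\ell^2(\Gamma)$.
Submodules are closed, and \emph{morphisms} are bounded equivariant operators.
We write $\tr$ and $\dim$ for von Neumann trace and dimension.
If $\Gamma$ acts freely on a manifold, preserving a volume element,
and $F$ is a fundamental domain,
then the trace of a non-negative endomorphism $A$ of $L^2$
is the ordinary trace of $1_FA1_F$.
Only the zero module has dimension zero.
For a morphism $A\colon\cH\to\cH'$,
let $\rk A$ be the dimension of the closure of its image.
Then
\begin{equation}\label{rank}
  \dim\cH=\dim\ker A+\rk A.
\end{equation}
In particular, the codimension of $\ker A$ is at most $\dim\cH'$.
We use this without further comment.

We say that a morphism is \emph{left Fredholm}
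if it is bounded from below on a submodule of finite codimension.
Its kernel is then of finite dimension.

\begin{lem}\label{persist}
Let $D\subseteq\C$ be a disc and $A(z)\colon\cH\to\cH'$, $z\in D$,
be a holomorphic family of left Fredholm morphisms.
If $\dim\ker A(z)\ge\alpha$ for all $z$ in some line segment in $D$,
then $\dim\ker A(z)\ge\alpha$ for all $z\in D$.
\end{lem}

\begin{proof}
Let $z_0\in D$.
Split $\cH=\cH_0\oplus\cH_1$ such that $\dim\cH_0<\infty$
and $A(z_0)$ is bounded from below on $\cH_1$.
Split $\cH'=\cH'_0\oplus\cH'_1$ with $\cH_1'=A(z_0)\cH_1$,
and let $A_{ij}(z)\colon\cH_j\to\cH_i'$ be the blocks of $A(z)$.
On a disc $D_0$ about $z_0$, the block $A_{11}(z)$ is invertible.
There the kernel of $A(z)$ is isomorphic to the kernel of
\begin{equation*}
  B(z)=A_{00}(z)-A_{01}(z)A_{11}(z)^{-1}A_{10}(z)\colon\cH_0\to\cH_0'.
\end{equation*}
Since $D$ is connected, it suffices to prove the assertion for $B$ on $D_0$.

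Since $\dim\cH_0<\infty$, the function
\begin{equation*}
  h(z,s)=\tr\log\big(B(z)^*B(z)+|e^{s}|^2\big)
\end{equation*}
is finite and smooth on $D_0\times\C$.
It is plurisubharmonic.
Indeed, the column $W=(B(z),e^s)$ is holomorphic and $P=W^*W$ is invertible.
Along any complex line, we have
\begin{equation*}
  \partial\bar\partial\tr\log P
  =\tr\big(P^{-1}(W')^*(1-WP^{-1}W^*)W'\big)\ge0,
\end{equation*}
because $WP^{-1}W^*$ is an orthogonal projection.

The function $h$ does not depend on $\Im s$.
By the spectral theorem and dominated convergence,
\begin{equation}\label{slope}
  \dim\ker B(z)=\lim_{t\to-\infty}h(z,t)/2t.
\end{equation}
Kiselman's minimum principle \cite{Ki} states that,
for a plurisubharmonic function on $D_0\times\{\Re s<0\}$
which does not depend on $\Im s$,
the infimum over $s$ is subharmonic on $D_0$ or identically $-\infty$.
For $\beta<\alpha$, we apply it to obtain this alternative for
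\begin{equation*}
  h_\beta(z)=\inf_{t<0}\big(h(z,t)-2\beta t\big).
\end{equation*}
By \eqref{slope}, $h_\beta=-\infty$ on the given segment.
A segment is not polar, and hence $h_\beta=-\infty$ on all of $D_0$.
But \eqref{slope} also shows that $h_\beta(z)$ is finite if $\dim\ker B(z)<\beta$.
Hence $\dim\ker B(z)\ge\beta$ for all $z\in D_0$ and $\beta<\alpha$.
\end{proof}

\section{Cutting off the cusps}
\label{seccut}

Until the end of \cref{seczoom}, we are in the situation of \cref{main}.
After enlarging $C_0$ and rescaling the tori,
we may assume that $V$ vanishes on the ends \eqref{cusp}.
Let $C_1=\pi^{-1}(C_0)$.
Its boundary components are the \emph{horospheres} $\R^d\times\{1\}$.
Fix $\lambda\in\R$ and let
\begin{equation*}
  \cE=\ker(\Delta+V-\lambda)\subseteq L^2(M_1)
  \quad\text{and}\quad \delta=\dim\cE.
\end{equation*}

Let $\Xi$ be the disjoint union of copies of $\R^d$, one for each $j$,
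with the measure $(2\pi)^{-d}\operatorname{vol}(T_j)\,dk$ on the $j$-th copy.
We call its points \emph{frequencies} and write $|S|$ for the measure of $S\subseteq\Xi$.
For $u\in H^1(C_1)$, let $\hat u$ be the family of the unitary Fourier transforms
of the restrictions of $u$ to the horospheres.
A function on $\Xi$ acts on such families by multiplication,
where the $j$-th copy of $\R^d$ is used for the horospheres over $T_j$.
These \emph{multipliers} commute with $\Gamma$, and
\begin{equation}\label{trace}
  \tr 1_S=|S|.
\end{equation}
The space $H^1(C_1)$, with norm $\|\cdot\|_1$, is a module.
By the trace theorem, we have
$\|(1+|k|)^{1/2}\hat u\|\le c\|u\|_1$ and $\|\hat u\|^2\le c\|u\|\|u\|_1$.
Here and below, $c$ denotes a constant which may change from place to place.

Choose a closed one-form $\omega$ on $M_0$ whose periods are given by $\chi$
and which is equal to $a_j\cdot dx$ on the $j$-th end, where $a_j\in\R^d$.
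By \eqref{chi}, at least one $a_j$ is non-zero.
We view $a=a_j$ as a locally constant function on $\Xi$.
The lift of $\omega$ to $M_1$ is the differential of a function $\vf$
with $\vf\circ\gamma=\vf+\chi(\gamma)$.
For $\zeta\in\C$ and $u,v\in H^1(C_1)$, let
\begin{equation*}
  I_\zeta(u,v)=\int_{C_1}\big\{\la du+i\zeta u\omega,\,dv+i\bar\zeta v\omega\ra
  +(V-\lambda)u\bar v\big\}.
\end{equation*}
Hermitian products are conjugate linear in the second variable,
so that $I_\zeta$ is a polynomial in $\zeta$.

Write $\lambda=d^2/4-\nu^2$ with $\nu$ real or purely imaginary.
Let $K=K_\nu$ be the Macdonald function,
a holomorphic function on the Riemann surface of the logarithm, and set
\begin{equation*}
  m(\kappa)=-\frac d2-\kappa\frac{K'(\kappa)}{K(\kappa)}.
\end{equation*}
Then $m$ is real on the positive axis, away from its poles.
As $\kappa\to\infty$ with $|\arg\kappa|\le\pi/2$, we have
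$K(\kappa)\sim\sqrt{\pi/2\kappa}\,e^{-\kappa}$ and
\begin{equation}\label{asym}
  m(\kappa)=\kappa+O(1),
\end{equation}
see \cite[\S10.40]{NIST}.

On a horoball, the Fourier transform in $x$ of an eigenfunction $f\in\cE$ solves
\begin{equation*}
  -y^2\partial_y^2\hat f+(d-1)y\partial_y\hat f+y^2|k|^2\hat f=\lambda\hat f.
\end{equation*}
For $k\ne0$, the solutions are spanned by $y^{d/2}K(|k|y)$
and an exponentially growing one.
Since $f$ is square integrable, we get
\begin{equation}\label{ext}
  \hat f(k,y)=\hat f(k)\,y^{d/2}K(|k|y)/K(|k|)
\end{equation}
for almost all $k$, where $\hat f(k)=\hat f(k,1)$.
In particular, $\partial_y\hat f(k,1)=-m(|k|)\hat f(k)$.

\begin{lem}\label{restrict}
For $q\in\R$, the space $e^{-iq\vf}\cE$ is a submodule of $L^2(M_1)$
of dimension $\delta$, and restriction to $C_1$ is an injective morphism
from it to $H^1(C_1)$.
If $u=e^{-iq\vf}f$ with $f\in\cE$, then $|\hat u(k)|=|\hat f(k+qa)|$
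on each horosphere, and
\begin{equation*}
  I_q(u,v)+\la m(|k+qa|)\hat u,\hat v\ra=0
  \quad\text{for all $v\in H^1(C_1)$.}
\end{equation*}
\end{lem}

\begin{proof}
Elements of $\Gamma$ multiply $e^{-iq\vf}$ by constants,
and hence $e^{-iq\vf}\cE$ is invariant.
Multiplication by $e^{-iq\vf}$ is unitary and commutes with $1_F$,
so that the dimension is unchanged.
By elliptic regularity and the compactness of $C_0$,
restriction is bounded from $\cE$ to $H^2(C_1)$.
It is injective by unique continuation \cite{Ar}.
On each horosphere, $\vf$ is equal to $a\cdot x$ up to a constant,
and $\partial_y$ is the exterior unit normal of $C_1$.
The remaining assertions follow from \eqref{ext}
and Green's formula for $f$ and $e^{iq\vf}v$.
\end{proof}

Call $G\subseteq\Xi$ \emph{admissible} if it is closed,
contains all sufficiently large $k$,
and contains no $k$ with $k=0$ or $K(|k|)=0$.
By \eqref{asym}, $m(|k|)-|k|$ is then bounded on $G$.
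Let
\begin{equation*}
  \cH_G=\{u\in H^1(C_1)\mid \text{$\hat u=0$ outside $G$}\}.
\end{equation*}
By \eqref{trace}, this submodule has codimension at most $|\Xi\setminus G|$.

\begin{lem}\label{extend}
Let $G$ be admissible and suppose that $u\in\cH_G$ satisfies
\begin{equation*}
  I_0(u,v)+\la m(|k|)\hat u,\hat v\ra=0
  \quad\text{for all $v\in H^1(C_1)$.}
\end{equation*}
Then $u$ is the restriction of an $f\in\cE$ with $\|f\|\le c\|u\|_1$.
\end{lem}

\begin{proof}
Extend $u$ to the horoballs by \eqref{ext}.
For $k\in G$, the integral of $(1+y^2|k|^2)|\hat f(k,y)|^2+y^2|\partial_y\hat f(k,y)|^2$
against $y^{-d-1}dy$ is at most $c(1+|k|)|\hat u(k)|^2$.
This follows from the asymptotics of $K$ and $K'$ for large $k$,
and from compactness for the other $k\in G$.
Hence $f\in H^1(M_1)$ and $\|f\|\le c\|u\|_1$.
For $v\in C^\infty_c(M_1)$, the integral of $\la df,dv\ra-\lambda f\bar v$
over the horoballs is equal to $\la m(|k|)\hat u,\hat v\ra$.
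Therefore $f$ is a weak solution of $(\Delta+V)f=\lambda f$ on $M_1$.
\end{proof}

\begin{lem}\label{fred}
Let $G$ be admissible, $\zeta\in\C$,
and $\mu\colon G\to\C$ be measurable with $\mu-|k|$ bounded.
Then the form $I_\zeta(u,v)+\la\mu\hat u,\hat v\ra$ is bounded on $\cH_G$,
and the endomorphism of $\cH_G$ which represents it is left Fredholm.
\end{lem}

\begin{proof}
The trace theorem gives boundedness and, since $\Re\mu$ is bounded from below,
\begin{equation*}
  \Re\big(I_\zeta(u,u)+\la\mu\hat u,\hat u\ra\big)\ge\|u\|_1^2-c\|u\|\|u\|_1.
\end{equation*}
Triangulate $C_0$.
By Rellich's theorem, each simplex of top dimension carries finitely many
bounded linear functionals on $H^1$
such that $\|u\|\le\|u\|_1/2c$ on their common kernel,
where the norms are taken over the simplex.
Their lifts define a morphism from $\cH_G$ to $\ell^2(\Gamma)^N$ for some $N$.
On its kernel, the right hand side above is at least $\|u\|_1^2/2$.
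\end{proof}

\section{Going around}
\label{secloop}

Let $U\subseteq\Xi$ be the smallest measurable set, up to null sets,
outside of which $\hat f$ vanishes for all $f\in\cE$.
For measurable $S\subseteq\Xi$, let $r(S)$ be the rank of the morphism
$f\mapsto1_S\hat f$ on $\cE$.
Clearly $r(S)\le|S\cap U|$.
We will improve this by a factor of two for a particular family of sets.

For a frequency $k$ with $a\ne0$, let $k^\perp$ be its component perpendicular to $a$
and set
\begin{equation*}
  w(k)=-\frac{k\cdot a}{|a|^2}+i\frac{|k^\perp|}{|a|}.
\end{equation*}
Then
\begin{equation}\label{kappa}
  \sum_{l=1}^d(k_l+\zeta a_l)^2=|a|^2\big(\zeta-w(k)\big)\big(\zeta-\overline{w(k)}\big).
\end{equation}
Since $d\ge2$, the point $w(k)$ lies in the open upper half plane for almost all such $k$,
and preimages of null sets under $w$ are null sets.
By a \emph{square} we mean an open square, with sides parallel to the axes,
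whose closure lies in the open upper half plane.
For a square $R$, let
\begin{equation*}
  S_R=\{k\in\Xi\mid \text{$a\ne0$ and $w(k)\in R$}\}.
\end{equation*}
This is a bounded set.

Fix $R$, and let $\sigma\colon[0,1]\to\C$ be the loop
which runs on a segment from $0$ to a corner of $R$,
then counterclockwise around $\partial R$, and then back along the segment.
For $k\in\Xi$, let $\kappa(\zeta,k)$ be the square root of the left hand side
of \eqref{kappa} with $\kappa(0,k)=|k|$.
We say that $k$ is \emph{regular} if $\kappa(\cdot,k)$ stays away from $0$ along $\sigma$
and the resulting path in the Riemann surface of the logarithm avoids the zeros of $K$.

\begin{lem}\label{regular}
The regular frequencies form an open set whose complement has measure zero.
If $k$ is regular, then continuation along $\sigma$ changes
the value of $m(\kappa(\zeta,k))$ at $\zeta=0$ from $m(|k|)$ to $m(|k|)+\eta(k)$,
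where $\eta(k)\ne0$ for $k\in S_R$ and $\eta(k)=0$ otherwise.
\end{lem}

\begin{proof}
Openness is clear.
The squares of the zeros of $K$, together with $0$, form a countable subset of $\C$.
Fix a number $z$ in it and consider the $k$ for which $\kappa(\sigma(t),k)^2=z$ for some $t$.
If $a=0$ or $t\in\{0,1\}$, then $|k|^2=z$, which defines a null set.
Otherwise write $\sigma(t)=\alpha+i\beta$, where $\beta>0$, and $w(k)=s+ih$.
By \eqref{kappa},
\begin{equation*}
  2\beta(\alpha-s)=\Im z/|a|^2
  \quad\text{and}\quad
  (\alpha-s)^2-\beta^2+h^2=\Re z/|a|^2.
\end{equation*}
Thus $(s,h^2)$ is a piecewise smooth function of $t\in(0,1)$,
and $w(k)$ is confined to a null set.
This proves the first assertion.

The loop $\sigma$ winds once around the points of $R$
and not at all around any other point off its image.
By \eqref{kappa}, continuation along $\sigma$ takes $|k|$ to $e^{i\pi}|k|$
if $k\in S_R$, and back to $|k|$ otherwise.
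Let $\tilde K(\kappa)=K(e^{i\pi}\kappa)$.
By \cite[10.34.2 and 10.28.2]{NIST}, we have $\tilde K=e^{-i\pi\nu}K-i\pi\mathrm I_\nu$,
where the modified Bessel function $\mathrm I_\nu$ satisfies
$K\mathrm I_\nu'-K'\mathrm I_\nu=1/\kappa$.
Hence
\begin{equation*}
  m(e^{i\pi}\kappa)-m(\kappa)
  =-\kappa\,\frac{K\tilde K'-K'\tilde K}{K\tilde K}(\kappa)
  =\frac{i\pi}{K(\kappa)\tilde K(\kappa)}\ne0.
  \qedhere
\end{equation*}
\end{proof}

\begin{prop}\label{half}
For any square $R$, we have $2r(S_R)\le|S_R\cap U|$.
\end{prop}

\begin{proof}
Write $S=S_R$, $r=r(S)$, and $Z=S\setminus U$, and let $\ve>0$.
For $\zeta$ in a bounded set and $k$ large, $\kappa(\zeta,k)$ is holomorphic in $\zeta$
and equal to $|k|+O(1)$.
By \eqref{asym}, the same holds for $m(\kappa(\zeta,k))$.
By \cref{regular}, we may therefore choose an admissible set $G$ of regular frequencies with
\begin{equation*}
  |\Xi\setminus G|\le\ve.
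\end{equation*}
Since bounded parts of $G$ are compact, there is a chain of discs $D_0,\dots,D_N$
along $\sigma$, the first and the last centered at $0$, with the following properties.
For all $k\in G$, the continuation of $\kappa(\cdot,k)$ along $\sigma$
is holomorphic and non-zero on each $D_l$,
and that of $m(\kappa(\cdot,k))$ is a holomorphic function $\mu_l(\cdot,k)$ on $D_l$.
Furthermore, $\mu_l(\zeta,k)-|k|$ is bounded on $D_l\times G$,
and $\mu_l=\mu_{l+1}$ over the non-empty set $D_l\cap D_{l+1}$.

For $\zeta\in D_l$, let $B_l(\zeta)$ be the endomorphism of $\cH_G$
which represents the form $I_\zeta(u,v)+\la\mu_l(\zeta,k)\hat u,\hat v\ra$, and set
\begin{equation*}
  A_l(\zeta)u=\big(B_l(\zeta)u,\,1_Z\hat u\big).
\end{equation*}
The families $A_l$ are bounded and weakly holomorphic, hence holomorphic.
By \cref{fred}, they consist of left Fredholm morphisms.

We first estimate the kernel at the beginning of the loop.
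For real $q\in D_0$ and $k\in G$, we have $\mu_0(q,k)=m(|k+qa|)$.
Since translation is continuous in $L^1$,
the set of $k\in Z$ with $k+qa\notin Z$ has measure at most $\ve$
if $|q|$ is sufficiently small.
On the rest of $Z$, $\hat u$ vanishes for all $u\in e^{-iq\vf}\cE$, by \cref{restrict}.
Thus the conditions that $\hat u$ vanish on $Z$ and outside $G$
cut out a submodule of codimension at most $2\ve$ in $e^{-iq\vf}\cE$.
By \cref{restrict}, this submodule injects into $\ker A_0(q)$.
We conclude that $\delta<\infty$ and that $\dim\ker A_0(q)\ge\delta-2\ve$
for all small real $q$.

Now we apply \cref{persist} to $D_0,\dots,D_N$ in turn.
For $\cK=\ker A_N(0)$, we obtain
\begin{equation}\label{k0}
  \dim\cK\ge\delta-2\ve.
\end{equation}
By \cref{regular}, any $u\in\cK$ satisfies $1_Z\hat u=0$ and
\begin{equation}\label{flip}
  I_0(u,v)+\la m(|k|)\hat u,\hat v\ra+\la\eta\hat u,\hat v\ra=0
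  \quad\text{for all $v\in\cH_G$.}
\end{equation}

Next we compare $\cK$ with $\cE$.
The submodule $\cE_G$ of all $f\in\cE$ whose restriction lies in $\cH_G$
has codimension at most $\ve$.
Take $v=f\in\cE_G$ in \eqref{flip}.
The form given by the first two terms is Hermitian,
so that their sum vanishes by \cref{restrict}.
Hence
\begin{equation*}
  \la\eta\hat u,1_S\hat f\ra=0
  \quad\text{for all $u\in\cK$ and $f\in\cE_G$.}
\end{equation*}
Both $\eta\hat u$ and $1_S\hat f$ lie in the image of $1_{S\cap U}$,
and the $1_S\hat f$ span a module of dimension at least $r-\ve$.
Therefore the morphism $u\mapsto\eta\hat u$ on $\cK$ has rank at most $|S\cap U|-r+\ve$.
Since $\eta$ has no zeros on $S\cap G$,
its kernel is $\cK'=\{u\in\cK\mid1_S\hat u=0\}$.
With \eqref{k0}, we get
\begin{equation}\label{k1}
  \dim\cK'\ge\delta-|S\cap U|+r-3\ve.
\end{equation}

For $u\in\cK'$, the last term in \eqref{flip} is absent.
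Hence the functional $v\mapsto I_0(u,v)+\la m(|k|)\hat u,\hat v\ra$ on $H^1(C_1)$
is represented by a vector in $\cH_G^\perp$, a module of dimension at most $\ve$.
Thus it vanishes for all $u$ in a submodule of $\cK'$ of codimension at most $\ve$.
By \cref{extend}, this submodule injects into $\{f\in\cE\mid1_S\hat f=0\}$,
which has dimension $\delta-r$.
Consequently,
\begin{equation}\label{k2}
  \dim\cK'\le\delta-r+\ve.
\end{equation}
Since $\delta$ is finite, \eqref{k1} and \eqref{k2} give $2r\le|S\cap U|+4\ve$,
and $\ve>0$ was arbitrary.
\end{proof}

\section{Zooming in}
\label{seczoom}

Fix a square $R$ and let $S=S_R$.
For $n\ge1$, divide $R$ into $4^n$ congruent squares,
and let $S_{n,i}$ be the corresponding sets of frequencies.
For each $n$, they partition $S$ up to a null set.
The following lemma is the place where we use that horoball stabilizers
intersect trivially.

\begin{lem}\label{masa}
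Let $X$ be an endomorphism of the module $L^2(\partial C_1)$ with $X=1_SX1_S$
which commutes with all the $1_{S_{n,i}}$.
Then $X$ is a multiplier.
\end{lem}

\begin{proof}
Note that $\tr X^*X\le\|X\|^2|S|<\infty$.
Let $\Sigma$ be a horosphere over $T_j$, $P\cong L_j$ be its stabilizer,
and $F\subseteq\Sigma$ be a fundamental domain of $P$.

Suppose that $\Sigma'\ne\Sigma$ is a further horosphere.
By \eqref{mal}, the horospheres $p\Sigma'$, $p\in P$, are pairwise different.
For the ordinary Hilbert--Schmidt norm, we get
\begin{equation*}
  \|1_{\Sigma'}X1_\Sigma\|_{HS}^2
  =\sum_{p\in P}\|1_{\Sigma'}X1_{pF}\|_{HS}^2
  =\sum_{p\in P}\|1_{p^{-1}\Sigma'}X1_F\|_{HS}^2
  \le\tr X^*X.
\end{equation*}
Hence this block of $X$ has a square integrable kernel in the frequency variables $(k',k)$.
Since $X$ commutes with the $1_{S_{n,i}}$,
the kernel is concentrated on the set where $w(k')=w(k)$.
This is a null set, and hence the block vanishes.

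The diagonal block $1_\Sigma X1_\Sigma$ commutes with the translations in $L_j$.
Therefore it commutes with all bounded functions of $k$
which are periodic under the dual lattice $L_j^*=\{\ell\mid\ell\cdot L_j\subseteq2\pi\Z\}$.
It also commutes with all bounded functions of $w(k)$ on $S$.
Now $w(k)$ determines $|k|$, so that $w(k+\ell)=w(k)$ with $0\ne\ell\in L_j^*$
confines $k$ to a hyperplane.
Thus the map $k\mapsto(k+L_j^*,w(k))$ is injective off a null set,
and the two families of functions generate the algebra of all bounded measurable functions
on the part of $S$ in the $j$-th copy of $\R^d$.
This algebra is maximal abelian, and hence the block is multiplication by a function of $k$.
By equivariance, the function is the same for all horospheres over $T_j$.
\end{proof}

\begin{lem}\label{full}
We have $\liminf_{n\to\infty}\sum_ir(S_{n,i})\ge|S\cap U|$.
\end{lem}

\begin{proof}
Let $Q$ be the orthogonal projection onto the closure of $\{1_S\hat f\mid f\in\cE\}$, and set
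\begin{equation*}
  Q_n=\sum_i1_{S_{n,i}}Q1_{S_{n,i}}.
\end{equation*}
Then $0\le Q_n\le1_S$ and $\rk Q_n=\sum_ir(S_{n,i})$.
With respect to the norm $\|X\|_2=(\tr X^*X)^{1/2}$,
the maps $X\mapsto\sum_i1_{S_{n,i}}X1_{S_{n,i}}$ form a decreasing sequence
of orthogonal projections.
Hence $Q_n$ converges in this norm to an endomorphism between $0$ and $1_S$
which commutes with all the $1_{S_{n,i}}$.
By \cref{masa}, the limit is a multiplier $p\colon S\to[0,1]$.

For measurable $Z\subseteq S$, we have $\tr(1_ZQ_n)=\tr(1_ZQ)$, and hence
\begin{equation*}
  \int_Zp=\tr(1_ZQ).
\end{equation*}
The right hand side is positive if $|Z\cap U|>0$.
Therefore $p>0$ almost everywhere on $S\cap U$.
For $\theta>0$, the resolvent identity yields
\begin{equation*}
  \rk Q_n\ge\tr\big(Q_n(Q_n+\theta)^{-1}\big)\longrightarrow\int_S\frac p{p+\theta}
  \quad\text{as $n\to\infty$.}
\end{equation*}
Letting $\theta\to0$ gives the assertion.
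\end{proof}

\begin{proof}[Proof of \cref{main}]
Let $R$ be a square.
We apply \cref{half} to the squares of the $n$-th subdivision of $R$
and sum, to obtain
\begin{equation*}
  2\sum_ir(S_{n,i})\le|S_R\cap U|.
\end{equation*}
By \cref{full}, $2|S_R\cap U|\le|S_R\cap U|<\infty$, and hence $|S_R\cap U|=0$.
Countably many squares cover the upper half plane.
Therefore, for any $f\in\cE$, $\hat f$ vanishes on all horospheres
over the tori $T_j$ with $a_j\ne0$, and there is at least one such torus.
By \eqref{ext}, $f$ vanishes on a horoball.
By unique continuation \cite{Ar}, $f=0$.
\end{proof}

\section{Passing to finite coverings}
\label{sechyp}

Recall that the non-cocompact arithmetic lattices of real hyperbolic space $H^n$
are the groups commensurable with the integral orthogonal group
of an integral symmetric bilinear form $\la\cdot,\cdot\ra$ of signature $(n,1)$
which has a non-zero integral isotropic vector.
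The proof of the next lemma follows Millson's idea \cite{Mi}
of counting intersections with totally geodesic hypersurfaces.

\begin{lem}\label{class}
Any such lattice has a subgroup $\Gamma$ of finite index
with a homomorphism $\chi\colon\Gamma\to\Z$
which does not vanish on the stabilizer of some cusp point.
\end{lem}

\begin{proof}
Let $e\in\Z^{n+1}$ be primitive and isotropic.
Then $e$ determines a cusp point, and the form induces a positive definite form
on the lattice $L=(e^\perp\cap\Z^{n+1})/\Z e$.
Choose $v\in e^\perp\cap\Z^{n+1}$ with $\la v,v\ra>0$.
Choose $N$ so large that the class of $v$ is the only vector in $L$
which has the same length as this class and is congruent to it modulo $N$.
Let $\Gamma$ be a subgroup of finite index which consists of integral matrices
congruent to the identity modulo $N$ and preserving the sheet $H^n$
of the hyperboloid $\la x,x\ra=-1$.

The vectors $u\in\Gamma v$ are integral and of the same length,
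so that the hyperplanes $u^\perp$ form a locally finite family in $H^n$.
Let $\epsilon_u$ be the characteristic function of the half space $\la u,\cdot\ra>0$.
For $o\in H^n$, the finite sum
\begin{equation*}
  \chi(\gamma)=\sum_{u\in\Gamma v}\big(\epsilon_u(\gamma o)-\epsilon_u(o)\big)
\end{equation*}
defines a homomorphism $\Gamma\to\Z$, since $\Gamma v$ is invariant under $\Gamma$.

If $\la u,e\ra\ne0$, then $|\la x,e\ra|\ge|\la u,e\ra|\la u,u\ra^{-1/2}\ge\la v,v\ra^{-1/2}$
for all $x\in u^\perp\cap H^n$.
Hence these hyperplanes miss the horoball $|\la x,e\ra|<\la v,v\ra^{-1/2}$.
If $\la u,e\ra=0$, then $u\in v+\Z e$, by the choice of $N$.
On a horosphere inside that horoball, $\la e,\cdot\ra$ is constant
and $\la v,\cdot\ra$ is a non-constant affine function.
The stabilizer of $e$ acts cocompactly on this horosphere.
Thus we may choose $o$ on it and $\gamma$ in the stabilizer
with $\la v,o\ra<0<\la v,\gamma o\ra$.
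Then all terms of $\chi(\gamma)$ are non-negative,
and the term with $u=v$ is equal to one.
\end{proof}

\begin{proof}[Proof of \cref{hyp}]
Replacing $M_0$ by a finite covering does not change the operator on the universal covering.
Hence we may assume that $M_0$ is orientable
and, by \cite{MRS}, that the cross sections of its cusps are tori.
Then $(M_0,g)$ has cusps in the sense of \eqref{cusp}.
Different horoballs in the universal covering have different centers at infinity,
and a parabolic isometry fixes only one point at infinity.
Therefore Assumption \eqref{mal} of \cref{main} holds for $\Gamma=\pi_1(M_0)$.

In dimension three, Poincar\'e duality shows that the image of $H^1(C_0,\R)$
in $H^1(\partial C_0,\R)$ has half the dimension of the latter space.
In particular, it is non-zero, which is Assumption \eqref{chi}.
In the arithmetic case, \cref{class} gives \eqref{chi}
after passing to a further finite covering.
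Now \cref{main} applies.
\end{proof}

\section{Final remarks}
\label{secfin}

Let $M_0$ be a hyperbolic manifold whose universal covering
satisfies the assumptions of \cref{main},
and let $N$ be any closed manifold of the same dimension.
Then the universal covering of the connected sum $M_0\#N$ satisfies them as well,
for any metric which is unchanged in the cusps,
because a free factor of a group meets its other conjugates trivially.
In dimensions four and higher, $\pi_1(N)$ can be any finitely presented group.
Thus \cref{main} does not rest on properties of $\Gamma$
such as residual finiteness or the Atiyah conjecture.

The restriction to operators on functions cannot simply be dropped,
since there are square integrable harmonic forms of degree $l$ on $H^{2l}$.
For operators on vector bundles, the limit in \cref{full} would be a matrix valued multiplier,
and it would not need to have full rank on its support.

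Finally, we list what our arguments leave open.
They need an end in which the equation separates, and so do not reach closed manifolds.
They need $d\ge2$ for the branch points $w(k)$ to leave the real axis.
They give no information on singular continuous spectrum.
Moreover, we do not know whether Assumption \eqref{chi} holds, after passing to a finite covering,
for every cusped hyperbolic manifold of dimension at least four.
Whenever it does, the conclusion of \cref{hyp} holds with the same proof.

\begin{thebibliography}{BMuP}

\bibitem[Ar]{Ar}
N.~Aronszajn,
A unique continuation theorem for solutions of elliptic partial differential equations
or inequalities of second order.
\emph{J. Math. Pures Appl.} 36 (1957), 235--249.

\bibitem[At]{At}
M.~F.~Atiyah,
Elliptic operators, discrete groups and von Neumann algebras.
\emph{Ast\'erisque} 32--33 (1976), 43--72.

\bibitem[BMP]{BMP}
W.~Ballmann, H.~Matthiesen, and P.~Polymerakis,
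On the bottom of spectra under coverings.
\emph{Math. Z.} 288 (2018), 1029--1036.

\bibitem[BMuP]{BMuP}
W.~Ballmann, M.~Mukherjee, and P.~Polymerakis,
On the spectrum of certain Hadamard manifolds.
\emph{SIGMA} 19 (2023).

\bibitem[BGM]{BGM}
J.~Banks, J.~Garza-Vargas, and S.~Mukherjee,
Point spectrum of periodic operators on universal covering trees.
\emph{Int. Math. Res. Not.} (2022), 17713--17744.

\bibitem[BSV]{BSV}
C.~Bordenave, A.~Sen, and B.~Vir\'ag,
Mean quantum percolation.
\emph{J. Eur. Math. Soc.} 19 (2017), 3679--3707.

\bibitem[Br]{Br}
R.~Brooks,
The bottom of the spectrum of a Riemannian covering.
\emph{J. Reine Angew. Math.} 357 (1985), 101--114.

\bibitem[CS]{CS}
W.~Craig and B.~Simon,
Subharmonicity of the Lyaponov index.
\emph{Duke Math. J.} 50 (1983), 551--560.

\bibitem[DG]{DG}
H.~Donnelly and N.~Garofalo,
Riemannian manifolds whose Laplacians have purely continuous spectrum.
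\emph{Math. Ann.} 293 (1992), 143--161.

\bibitem[Fi]{Fi}
N.~Filonov,
Second-order elliptic equation of divergence form having a compactly supported solution.
\emph{J. Math. Sci.} 106 (2001), 3078--3086.

\bibitem[Ki]{Ki}
C.~O.~Kiselman,
The partial Legendre transformation for plurisubharmonic functions.
\emph{Invent. Math.} 49 (1978), 137--148.

\bibitem[KOS]{KOS}
T.~Kobayashi, K.~Ono, and T.~Sunada,
Periodic Schr\"odinger operators on a manifold.
\emph{Forum Math.} 1 (1989), 69--79.

\bibitem[Ku]{Ku}
P.~Kuchment,
An overview of periodic elliptic operators.
\emph{Bull. Amer. Math. Soc.} 53 (2016), 343--414.

\bibitem[Lu]{Lu}
W.~L\"uck,
\emph{$L^2$-invariants: theory and applications to geometry and $K$-theory.}
Springer, 2002.

\bibitem[MRS]{MRS}
D.~B.~McReynolds, A.~W.~Reid, and M.~Stover,
Collisions at infinity in hyperbolic manifolds.
\emph{Math. Proc. Cambridge Philos. Soc.} 155 (2013), 459--463.

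\bibitem[Mi]{Mi}
J.~J.~Millson,
On the first Betti number of a constant negatively curved manifold.
\emph{Ann. of Math.} 104 (1976), 235--247.

\bibitem[Na]{Na}
A.~Nachmias,
Regular hyperbolic tilings have no $\ell^2$ eigenfunctions.
arXiv:2609.11857.

\bibitem[NIST]{NIST}
F.~W.~J.~Olver et al.\ (eds.),
\emph{NIST handbook of mathematical functions.}
Cambridge University Press, 2010.

\bibitem[Po]{Po}
P.~Polymerakis,
On the spectrum of differential operators under Riemannian coverings.
arXiv:1803.03223.

\bibitem[Th]{Th}
L.~E.~Thomas,
Time dependent approach to scattering from impurities in a crystal.
\emph{Comm. Math. Phys.} 33 (1973), 335--343.

\end{thebibliography}

\end{document}
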